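# Finite-Memory Estimation from Finitely Many Samples

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how the risk of a finite-memory estimator depends jointly on its memory and on the sample size. A time-invariant machine with $S$ states reads $n$ independent samples from a one-parameter exponential family, and reports an estimate after each one. Under a mild tail condition, the minimax time-averaged quadratic risk is, for all $S$ and $n$,
$$\Theta\left(\frac{\log n}{n}+\frac{1}{S\,L(2+n/S)}+\frac1{S^2}\right),$$
where $L(u)$ is roughly the largest of $u$ samples. For a Gaussian mean, the quantization limit $1/S^2$ is therefore reached only after $e^{\Theta(S^2)}$ samples. For the risk at times $n$ and later, we find the entire sample–memory curve for bounded families, and all of it outside the range $S\ll n\le S^{1+o(1)}$ for the others. For a coin this risk is $\Theta(1/n+1/S)$, and a deterministic machine attains it. Finally, $\Theta(n^{(d+1)/2})$ states are necessary and sufficient to estimate a $(d+1)$-sided die at the unconstrained rate at all times up to $n$.

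## 1 Introduction

Classical estimation theory counts samples and treats memory as free. The theory of finite-memory estimation has mostly done the opposite. Its optimal machines save states by waiting for very unlikely events, so their limiting risk may say little about any realistic sample size.

Berg, Ordentlich and Shayevitz (2024, Section 2.3) call the tradeoff between states and samples the *sample–memory curve*. They remark that they know of no non-trivial problem for which the whole curve has been found. We study this question, up to constant factors, for parametric estimation.

Specifically, let $X_1,X_2,\ldots$ be independent samples from
$$P_\theta(dx)=e^{\theta x-\psi(\theta)}P_0(dx),\qquad \theta\in[0,1],\tag{1}$$
where $P_0$ is a non-degenerate law on $\mathbb R$ and $\psi$ is finite on an open interval containing $[0,1]$. After rescaling, this covers any compact interval in the interior of a natural parameter space. An *$S$-state estimator* has a fixed initial state $M_0\in[S]$, an update rule $M_t=f(M_{t-1},X_t)$, and an estimate $\hat\theta:[S]\to[0,1]$. Neither $f$ nor $\hat\theta$ depends on time. The rule $f$ may use fresh randomness, and the machine is *deterministic* if it does not.

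Write $r_t(\theta)=\mathbb E_\theta(\hat\theta(M_t)-\theta)^2$. We consider the minimax risks
$$R(S,n)=\inf_{f,\hat\theta}\sup_\theta\frac1n\sum_{t=1}^n r_t(\theta),\qquad R^*(S,n)=\inf_{f,\hat\theta}\sup_\theta\sup_{t\ge n}r_t(\theta).$$
The first is the finite-horizon form of the usual long-run average. For a Gaussian mean, $nR(S,n)$ is the minimax regret of sequential prediction under squared loss. The second is the criterion of Berg et al. (2024).

Up to constants, the family enters our bounds only through
$$L(u)=\min\{x\ge1:\ P_0(|X|>x)\le 1/u\},\qquad u\ge1.$$
Since $P_0$ has exponential moments, $L(u)=O(1+\log u)$. We assume throughout that
$$L(u^2)=O(L(u)).\tag{2}$$
This holds for the standard families:

| Family | Order of $L(u)$ for large $u$ |
|---|---|
| Bernoulli, or any bounded family | $1$ |
| Gaussian mean | $\sqrt{\log u}$ |
| Poisson | $\log u/\log\log u$ |
| Exponential, geometric, Gaussian variance | $\log u$ |

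The known sharp results concern $n=\infty$. For a coin, Samaniego (1973) attained risk $O(1/S)$ with a randomized machine, and Leighton and Rivest (1986) proved that this order is optimal. Samaniego's machine needs order $S\log S$ samples to forget its initial state. Berg, Ordentlich and Shayevitz (2021) attained $O(1/S)$ deterministically. Their machine waits for runs of $\Omega(\sqrt S)$ equal bits, so it needs $2^{\Omega(\sqrt S)}$ samples. For a Gaussian mean, Hellman (1974) showed that in the limit a machine can match the best $S$-level quantizer, whose risk has order $1/S^2$. Our main result connects these rates with each other and with the unconstrained rate.

**Theorem 1.** *For all $S\ge1$ and $n\ge2$,*
$$R(S,n)=\Theta\left(\frac{\log n}{n}+\frac1{S\,L(2+n/S)}+\frac1{S^2}\right).$$

**Theorem 2.** *For all $S\ge1$ and $n\ge2$,*
$$\frac1n+\frac1{S\,L(n)}+\frac1{S^2}\ \lesssim\ R^*(S,n)\ \lesssim\ \frac1n+\frac1{S\,L(2+n/S)}+\frac1{S^2}.$$
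*In both theorems, deterministic machines attain the upper bound if $P_0$ has no atoms or has bounded support.*

Logarithms are natural, and the constants in $\lesssim$, $O$ and $\Theta$ depend only on the family.

The two sides of Theorem 2 agree for all $S,n$ when the family is bounded. For every family they agree when $n=O(S)$, and when $n\ge S^{1+\alpha}$ for a fixed $\alpha>0$. In the remaining range we do not determine $R^*$ for unbounded families: a factor of at most $O(L(S))$ separates the bounds. Theorem 1 has no such exception.

Our last theorem treats several parameters, and includes the boundary of the parameter space. Describe a $(d+1)$-sided die by the vector $\theta$ of its first $d$ face probabilities, and let $r_t(\theta)=\mathbb E_\theta\|\hat\theta(M_t)-\theta\|_2^2$.

**Theorem 3.** *Fix $d\ge1$. For every $S$ there is a deterministic $S$-state machine such that, for every die and every $t\ge1$,*
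$$r_t(\theta)\lesssim \frac1t+S^{-2/(d+1)}.$$
*Conversely, if a possibly randomized machine satisfies $r_t(\theta)\le B/t$ for every die and all $1\le t\le n$, then $S\ge c\,n^{(d+1)/2}$, where $c>0$ depends only on $B$ and $d$.*

Keeping the unconstrained rate up to time $n$ thus takes $\frac{d+1}2\log_2n+O(1)$ bits. Of these, $\frac d2\log_2n$ hold the estimate. The working memory is $\frac12\log_2n$ bits in every fixed dimension.

**Corollary 4.** *(i) For a coin with arbitrary bias in $[0,1]$, we have $R^*(S,n)=\Theta(1/n+1/S)$, with or without randomization.*

*(ii) For $\mathcal N(\theta,1)$ with $\theta\in[0,1]$, let $n^*$ be the least $n$ with $R^*(S,n)\le\delta$. There are constants $c,C>0$ such that, for all small $\delta$ and all $S\ge C/\sqrt\delta$,*
$$\max\left\{c/\delta,\ e^{c/(S\delta)^2}\right\}\le n^*\le (C/\delta)\,e^{C/(S\delta)^2}.$$

### 1.1 Related work

Time-invariant inference with finite memory goes back to Hellman and Cover (1970). Finite-sample versions of their testing problem were studied by Flower and Hellman (1972) and by Cover, Freedman and Hellman (1976). Roberts and Tooley (1970) gave an early treatment of estimation. Jain and Tyagi (2018) explained why estimating a bias takes more states than testing it, and Meron and Feder (2004) studied the long-run regret of finite-state predictors.

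Recent memory–sample tradeoffs mostly allow time-varying machines and count bits up to a constant factor, which fixes the number of states only up to a power. Examples are Diakonikolas et al. (2019) and Braverman, Garg and Zamir (2021). The closest in subject is Wu, Wang and Deng (2026), who quantify the working memory of high-dimensional mean estimation with time-varying updates. We charge for the clock, and find the number of states up to a constant factor.

Our construction rests on the main idea of Berg et al. (2021): the estimate walks on a grid, and each step is decided by a *mini-chain* that solves a composite test. Reacting only to extreme samples is an idea of Hellman and Cover (1970) and Hellman (1974). Coarse-to-fine refinement with error correction is familiar from noisy binary search (Karp and Kleinberg, 2007).

Our converse uses the Markov chain tree theorem, following Leighton and Rivest (1986), together with an exponential-family viewpoint that also appears in Jain and Tyagi (2018). The main new ingredients are a deterministic mini-chain that decides in quadratic time, and a change of measure centered at the machine's own estimate.

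## 2 Proof of Theorems 1 and 2

We give the argument in full here, and postpone the proofs of the lemmas to Section 4. We repeatedly use the following consequence of (2): for fixed $C,a\ge1$, we have $L(Cu^a)\lesssim L(u)$.

### 2.1 Upper bound

The plan is to refine the estimate over grids of increasing resolution. On coarse grids there are few tests, so we can afford fast tests with many states. On the finest grids we use tests that react only to extreme samples. These are slower, but smaller by a factor of $L$.

A *mini-chain* is a machine with one entry state and two exits, left and right. Its *holding time* $T$ is the number of samples it reads before leaving.

**Definition 5.** A mini-chain placed at $c\in[0,1]$ *errs* if it exits right when $\theta<c$, or left when $\theta>c$. It is a *$(K,A)$-test* if, for every $\theta\in[0,1]$,
$$\Pr(\text{it errs})\le 9e^{-K|\theta-c|},\qquad \|T\|_4\le C_0AK^2.$$
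Here $\|T\|_4=(\mathbb ET^4)^{1/4}$, and $C_0$ is a sufficiently large constant depending on the family.

The first lemma trades waiting time for states.

**Lemma 6.** *For all $K,A\ge1$ and $c\in(0,1)$, there is a $(K,A)$-test at $c$ with $O(K/L(A)+1)$ states. It can be taken deterministic if $P_0$ has no atoms.*

At $c=0$ we use a single state that always exits right, and at $c=1$ a single state that always exits left. These never err.

We now assemble the machine. Fix $1\le A_1\le\dots\le A_J$. Level $j$ has two copies of a $(2^j,A_j)$-test at each point $c\in\{0,2^{-j},\ldots,1\}$, an *ascending* copy and a *descending* copy. All their states output $c$. The exits lead to entry states as follows.

| Mini-chain at $c$, level $j$ | Right exit | Left exit |
|---|---|---|
| Ascending | Ascending copy at $c+2^{-j}$ | Descending copy at $c$ |
| Descending | Ascending copy at $c$, level $j+1$ | Descending copy at $c-2^{-j}$ |

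The machine starts in the ascending copy at $0$ of level 1. When it leaves level $J$ at a point $c$, it enters an absorbing state that outputs $c$. Each level therefore walks up, then walks down, and hands its position to the next level. A coarse mistake is not permanent, since the next walk can undo it.

**Lemma 7.** *For all $\theta$ and $t\ge1$, this machine satisfies*
$$r_t(\theta)\lesssim 4^{-J}+\sum_{j=1}^J4^{-j}\min\left\{1,\left(\frac{A_j4^j}{t}\right)^2\right\}.\tag{3}$$

Put $v=2+n/S$ and $A=\sqrt v$. Take $A_j=1$ for $j\le J_0$, and $A_j=A$ for $J_0<j\le J$. By Lemma 6, the number of states is at most
$$C_1\left(4^{J_0}+4^J/L(A)+2^J\right).$$
Let $S'=S/(3C_1)$. If $S'<4$, a constant estimate proves both upper bounds. Otherwise, choose the largest $J_0$ and $J$ with
$$4^{J_0}\le S',\qquad 4^J\le\min\{S'L(A),\,S'^2\}.$$
Then $1\le J_0\le J$, and the machine has at most $S$ states.

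Split the sum in (3) at $J_0$. Summing geometric series, the first part is $O(1/t)$. The second part is both $O(4^{-J_0})=O(1/S)$ and $O(A/t)$, so it is bounded by their geometric mean. Since $L(A)\gtrsim L(v)$,
$$r_t(\theta)\lesssim\frac1t+\sqrt{\frac A{St}}+\frac1{S\,L(v)}+\frac1{S^2}.\tag{4}$$

Whether we average over $t\le n$ or maximize over $t\ge n$, the second term contributes at most $2\sqrt{A/(Sn)}$. If $n<S$, this is $O(1/n)$. If $n\ge S$, then $n\ge Sv/3$, and it is $O(v^{-1/4}/S)$. The latter is $O(1/(SL(v)))$, because $L(v)\lesssim\log v$. This proves both upper bounds. Deterministic machines for bounded families are given at the end of Section 3.

### 2.2 Lower bound

Two of the three terms are standard. Some $\theta\in[0,1]$ is at distance at least $1/(2S)$ from every output, which gives $1/(4S^2)$. For the prior density $\pi(\theta)=30\theta^2(1-\theta)^2$, the van Trees inequality (Gill and Levit, 1995) states that
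$$\int r_t\,\pi\ \ge\ \left(t\int\psi''\pi+\int\frac{(\pi')^2}{\pi}\right)^{-1}\gtrsim\frac1t.$$
This gives $R\gtrsim(\log n)/n$ and $R^*\gtrsim1/n$.

For the remaining term, we feed the machine artificial inputs whose law depends on its state. A *surrogate* with parameter $\eta$ uses the same update rule and initial state, but in state $s$ it draws its input from
$$Q_{s,\eta}(dx)\propto e^{\eta w_s(x)}\nu_s(dx).$$
Here $\nu_s$ is a finite nonzero measure and $w_s$ is a bounded function. Let $\tau$ be an independent time with $\Pr(\tau=t)=q(1-q)^t$ for $t\ge0$, where $0<q<1$. Let $\Pi_\eta$ be the law of the surrogate's state at time $\tau$.

The next lemma says that a surrogate has a limited total sensitivity to its parameter.

**Lemma 8.** *There is a nondecreasing function $\Phi$, with $|\Phi|\le\sum_s\|w_s\|_\infty$, such that for all $\eta<\eta'$,*
$$d_{\mathrm{TV}}(\Pi_\eta,\Pi_{\eta'})^2\le\tfrac14(\eta'-\eta)\big(\Phi(\eta')-\Phi(\eta)\big).$$

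Say that a surrogate *imitates $\theta$ up to time $n'$* if
$$\sum_{t=0}^{n'-1}\mathbb E_\theta\,D(P_\theta\,\|\,Q_{M_t,\eta})\le0.02,\tag{5}$$
where $D$ is the Kullback–Leibler divergence and the expectation refers to the true machine. The following two-point bound holds for scalar or vector parameters.

**Lemma 9.** *Suppose that the surrogates with parameters $\eta$ and $\eta'$ imitate $a$ and $b$, respectively, up to time $n'$, and that $d_{\mathrm{TV}}(\Pi_\eta,\Pi_{\eta'})\le0.1$. Let $\mathcal T\subseteq\{0,\ldots,n'\}$ satisfy $\Pr(\tau\in\mathcal T)\ge0.9$. Then*
$$\max_{\theta\in\{a,b\}}\ \sum_{t\in\mathcal T}\Pr(\tau=t)\,r_t(\theta)\ge\frac{\|a-b\|^2}{16}.$$

We now choose the surrogate. Let $w(x)$ be $x$ clipped to $[-L(u),L(u)]$, and set
$$Q_{s,\theta}(dx)\propto e^{(\theta-\hat\theta(s))\,w(x)}\,P_{\hat\theta(s)}(dx).\tag{6}$$
Without clipping, this law would be $P_\theta$. With clipping, it still equals $P_\theta$ whenever the current estimate is exact. An accurate machine is therefore easy to imitate.

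**Lemma 10.** *There is $\gamma>0$ such that (6) satisfies $D(P_\theta\|Q_{s,\theta})\lesssim u^{-\gamma}(\hat\theta(s)-\theta)^2$ for all $s$, $\theta\in[0,1]$ and $u\ge1$.*

Fix $n'$, $q$ and $\mathcal T$ as in Lemma 9, and let $V=\sup_\theta\sum_{t<n'}r_t(\theta)$. Take $u=C(1+V)^{1/\gamma}$ with $C$ large. By Lemma 10, the surrogate with parameter $\theta$ imitates $\theta$, for every $\theta\in[0,1]$.

Let $m=\lceil10\sqrt{SL(u)}\rceil$. The function $\Phi$ increases by at most $2SL(u)$ in total. Hence it increases by at most $2SL(u)/m$ on some interval $[a,b]=[k/m,(k+1)/m]\subseteq[0,1]$. Lemma 8 then gives $d_{\mathrm{TV}}(\Pi_a,\Pi_b)\le0.1$, and so
$$\sup_\theta\sum_{t\in\mathcal T}\Pr(\tau=t)\,r_t(\theta)\ \ge\ \frac1{16m^2}\ \gtrsim\ \frac1{S\,L(1+V)},\tag{7}$$
where the first step is Lemma 9 and the second uses (2).

For Theorem 1, let $\rho$ be the machine's worst-case average risk. We may assume $n\ge60$, since otherwise the van Trees bound is a positive constant. We may also assume $\rho\le1/S$, since $L\ge1$. Take $q=3/n$, $n'=n$ and $\mathcal T=\{1,\ldots,n\}$. Then $\Pr(\tau\notin\mathcal T)\le q+e^{-3}<0.1$. The left side of (7) is at most $3\rho$, and $V\le1+n\rho\le1+n/S$. Thus $\rho\gtrsim1/(SL(2+n/S))$.

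For Theorem 2, take $q=1/(20n)$, $n'=60n$ and $\mathcal T=\{n,\ldots,60n\}$. Then $\Pr(\tau\notin\mathcal T)\le nq+e^{-3}<0.1$ and $V\le60n$. Hence (7) gives $R^*(S,n)\gtrsim1/(SL(n))$. ∎

## 3 Proof of Theorem 3

For a coin, the test of Lemma 6 would need randomness to balance its two directions. The following deterministic test replaces it. Here Definition 5 is read with $\theta$ equal to the bias of the coin.

**Lemma 11.** *For $\mathsf{Bern}(\theta)$ samples and any $c\in[1/K,1-1/K]$, there is a deterministic $(K,1)$-test at $c$ with at most $8K$ states.*

**Upper bound.** At level $j$, perform $d$ walks as in Section 2.1, one after another. The $i$th walk reads the bits $\mathbf 1\{X_t=i\}$ and moves coordinate $i$ of the estimate. The other coordinates are stored unchanged. Only one test runs at a time, so level $j$ needs at most $2d(2^j+1)^d\cdot8\cdot2^j$ states. The total is $O(2^{(d+1)J})$.

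Each coordinate follows the scalar construction, with pauses while the others move. In the proof of Lemma 7, the error bound (9) therefore holds for each coordinate throughout level $j$. The time at which level $j$ ends is a sum of $d$ times, each satisfying (10). That proof derives (3) from these two bounds alone, so (3) holds with all $A_j=1$. Thus $r_t\lesssim1/t+4^{-J}$. We take $J$ as large as $S$ permits, and use a constant estimate if even $J=1$ does not fit.

**Lower bound.** We show that the machine needs order $\sqrt n$ states for each region of diameter of order $1/\sqrt n$.

Put $h=C_2/\sqrt n$ and $\varrho=C_3/\sqrt n$. We choose $C_2$ large in terms of $B$ and $d$, and then $C_3$ large in terms of $C_2$, $B$ and $d$. It suffices to treat large $n$.

The cube $[\frac1{4d},\frac1{2d}]^d$ contains $\Omega(\varrho^{-d})$ points at mutual distances greater than $2\varrho$. For one of them, $a$, the number $S_a$ of states whose output is within $\varrho$ of $a$ satisfies
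$$S_a\lesssim S\varrho^d.\tag{8}$$
Call these states *near*, and the others *far*.

Let $b$ be the die obtained from $a$ by multiplying the probability of face 1 by $e^h$ and normalizing. Then $\|b-a\|=\Theta(h)$ and $D(P_b\|P_a)\lesssim h^2$. Our choice of $C_3$ ensures $\|b-a\|\le\varrho/2$.

Take $\nu_s=P_a$ for all states. Let $w_s(x)=\mathbf 1\{x=1\}$ for near states, and $w_s=0$ for far states. The surrogate with $\eta=0$ is the true machine under $a$. The surrogate with $\eta=h$ differs from the true machine under $b$ only in far states. By Markov's inequality, for $1\le t\le n$,
$$\Pr\nolimits_b(M_t\text{ is far})\le\min\left\{1,\frac{4B}{t\varrho^2}\right\}\le\frac{2\sqrt B}{\varrho\sqrt t}.$$
The sum in (5) with $n'=n$ is therefore $O\big(C_2^2(1/n+\sqrt B/C_3)\big)$. This is at most $0.02$ for large $C_3$ and $n$, so this surrogate imitates $b$.

Take $q=3/n$, and let $\mathcal T$ be the integers in $[n/100,n]$. Then $\Pr(\tau\in\mathcal T)\ge0.9$ for large $n$. Suppose that $hS_a\le0.02$. Lemma 8 gives $d_{\mathrm{TV}}(\Pi_0,\Pi_h)\le0.1$, and Lemma 9 gives
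$$\frac{100B}n\ge\frac{\|a-b\|^2}{16}\gtrsim\frac{C_2^2}n.$$
This is false for large $C_2$. Hence $S_a>0.02/h$, and (8) yields $S\ge c\,n^{(d+1)/2}$. ∎

**Bounded families.** Choose $x_0$ with $0<P_0(X>x_0)<1$. The function $p(\theta)=P_\theta(X>x_0)$ has derivative $\mathrm{Cov}_\theta(X,\mathbf 1\{X>x_0\})$, which is positive and continuous. Its inverse is therefore Lipschitz. Run the machine of Theorem 3 with $d=1$ on the bits $\mathbf 1\{X_t>x_0\}$, clip its outputs to $[p(0),p(1)]$, and apply $p^{-1}$. This deterministic machine has $r_t\lesssim1/t+1/S$, which is what Theorems 1 and 2 require when $L$ is bounded.

## 4 Proofs of Technical Claims

Two supporting lemmas are needed. The first compares rare events under different parameters.

**Lemma 12.** *There is $\beta\in(0,1)$ such that $P_\theta(E)\lesssim P_{\theta'}(E)^\beta$ for all events $E$ and all $\theta,\theta'\in[0,1]$.*

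*Proof.* Choose $\epsilon>0$ such that $\psi$ is bounded on $[-\epsilon,1+\epsilon]$. Then
$$\mathbb E_{\theta'}\left(\frac{dP_\theta}{dP_{\theta'}}\right)^{1+\epsilon}=e^{\psi(\theta+\epsilon(\theta-\theta'))-(1+\epsilon)\psi(\theta)+\epsilon\psi(\theta')}$$
is uniformly bounded. Hölder's inequality gives the claim with $\beta=\epsilon/(1+\epsilon)$. ∎

Both of our tests are *counters*. A counter has a *cell* at each integer position $-N<i<N$. A cell is a small machine, always entered at the same state, that reads samples until it moves the position up or down by one. The counter starts at $0$, exits left at $-N$, and exits right at $N$. Let $g_i(\theta)$ be the log-odds of an upward move from cell $i$.

**Lemma 13.** *Suppose that*

1. *$|\sum_{i\in I}g_i(c)|\le\log9$ for every interval $I$ of cells;*
2. *$g_i'(\theta)\ge\lambda>0$ for all $i$ and $\theta$;*
3. *for every $\theta$ and from every state, the next move takes at most $\sigma$ samples in expectation.*

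*Then the counter errs with probability at most $9e^{-\lambda N|\theta-c|}$, and $\|T\|_4\lesssim\sigma N^2$.*

*Proof.* By symmetry assume $\theta\ge c$, and put $h=\lambda(\theta-c)$. For $-N\le k<N$, let $\omega_k=\exp(-\sum_{-N<i\le k}g_i(\theta))$. The first two assumptions give
$$\omega_k\le9e^{-h(k-l)}\omega_l\qquad(l\le k).$$
By the gambler's ruin formula, the probability of a left exit is $\sum_{k\ge0}\omega_k/\sum_k\omega_k$. Comparing each $\omega_k$ in the numerator with $\omega_{k-N}$ bounds it by $9e^{-hN}$.

To bound the number of moves, make $-N$ reflecting, which can only delay the exit. The expected number $m_k$ of moves from $k$ to $k+1$ satisfies $m_{-N}=1$ and $m_k=1+e^{-g_k(\theta)}(1+m_{k-1})$. Hence
$$m_k=1+2\sum_{l<k}\frac{\omega_k}{\omega_l}\le36N.$$
From any state, the expected remaining holding time is thus at most $\sigma(1+72N^2)\le73\sigma N^2$. Each block of $\lceil146\sigma N^2\rceil$ samples then produces an exit with conditional probability at least $1/2$. The moment bound follows. ∎

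**Proof of Lemma 6.** Put $u=A^\beta$. We first find sets $H_-,H_+$ and a number $\lambda$ with
$$\inf H_+-\sup H_-\ge\lambda\gtrsim L(u),\qquad P_0(H_\pm)\gtrsim1/u.$$

If $L(u)\le2L(2)$, take fixed small neighborhoods of two distinct points in the support of $P_0$. Otherwise $L(u)>1$, and its minimality gives $P_0(|X|\ge L(u))\ge1/u$. One of the two tails has mass at least $1/(2u)$. Pair it with $[-L(2),L(2)]$, which has mass at least $1/2$, and take $\lambda=L(u)/2$.

Each cell is a single state. It moves up on $H_+$, moves down on $H_-$, and otherwise waits. Thin the set that is more likely under $P_c$, so that the two moves become equally likely under $P_c$. The thinning uses an independent coin in general. If $P_0$ has no atoms, we pass to a subset instead.

Now $g_i(c)=0$. By (1),
$$g_i'(\theta)=\mathbb E_\theta[X\mid\text{up}]-\mathbb E_\theta[X\mid\text{down}]\ge\lambda.$$
One of the two sets was not thinned. By Lemma 12, a move therefore has probability $\gtrsim u^{-1/\beta}=1/A$ under every $\theta$.

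Apply Lemma 13 with $\sigma\lesssim A$ and $N=\lceil K/\lambda\rceil\lesssim K$. The counter has $2N-1$ states, and $\lambda\gtrsim L(A^\beta)\gtrsim L(A)$. ∎

**Proof of Lemma 11.** Exchanging the symbols and the exits if necessary, assume $c\le1/2$. A cell of *type $b$* moves up as soon as it reads a one, and moves down if it first reads $b$ zeros. It has $b$ states and reads at most $b$ samples. For $0<\theta<1$, its log-odds $\ell_b$ satisfy
$$\ell_b(\theta)=\log\big((1-\theta)^{-b}-1\big),\qquad \ell_b'(\theta)=\frac b{(1-\theta)(1-(1-\theta)^b)}\ge b.$$

Usually no single type is balanced at $c$, so we interleave two types. Let $b$ be the largest integer with $(1-c)^{-b}\le2$. Then $1\le b\le1/c\le K$. Since $2b\ge b+1$, we have $(1-c)^{-b}>\sqrt2$. Also $(1-c)^{-b-1}\le4$. Therefore
$$-\log3\le\ell_b(c)\le0<\ell_{b+1}(c)\le\log3.$$

Assign types from left to right by the usual error-diffusion rule. Use type $b$ if the sum of the log-odds assigned so far, evaluated at $c$, is nonnegative. Otherwise use type $b+1$. All partial sums stay in $[-\log3,\log3]$, which gives the first assumption of Lemma 13.

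Apply that lemma with $\lambda=b$, $\sigma=b+1$ and $N=\lceil K/b\rceil\le2K/b$. There are at most $2N(b+1)\le8K$ states, and $\sigma N^2\le8K^2$. For $\theta\in\{0,1\}$, every move goes in the correct direction and the bounds are immediate. ∎

**Proof of Lemma 7.** Each mini-chain is entered at most once, and reads fresh samples. We may therefore draw an exit and a holding time for every mini-chain in advance, independently across mini-chains.

At level $j$, describe a grid point $c$ by $y=2^j(c-\theta)$. Let $Z_j-1$ be the largest $|y|$ at which a mini-chain of this level errs. Set $Z_j=1$ if none errs, and $Z_0=1$. A union bound gives $\Pr(Z_j\ge z)\lesssim e^{-z}$. By definition, right exits occur only at $y\le Z_j-1$, and left exits only at $y\ge1-Z_j$.

Suppose that level $j$ starts at $y_0$, turns at $y_1$, and ends at $y_2$.

- There is a left exit at $y_1$, and either $y_1=y_0$ or there is a right exit at $y_1-1$. Hence $1-Z_j\le y_1\le\max\{y_0,Z_j\}$.
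- There is a right exit at $y_2$, and either $y_2=y_1$ or there is a left exit at $y_2+1$. Hence $|y_2|\le Z_j$.

The second statement, applied to the preceding level, gives $|y_0|\le2Z_{j-1}$. This also holds for $j=1$. Put $W_j=\max\{2Z_{j-1},Z_j\}$. Throughout level $j$,
$$|\hat\theta(M_t)-\theta|\le2^{-j}W_j,\qquad\text{where }\Pr(W_j\ge z)\lesssim e^{-z/2}.\tag{9}$$
The bound for $j=J$ remains valid after absorption.

Whether a mini-chain is visited is independent of its own holding time. By Minkowski's inequality, the time spent at level $j$ has $\|\cdot\|_4$ norm at most
$$2\sum_yC_0A_j4^j\,\Pr(W_j\ge|y|)^{1/4}\lesssim A_j4^j.$$
Since $A_j$ is nondecreasing, the time $U_j$ at which level $j$ ends satisfies
$$\|U_j\|_4\lesssim A_j4^j.\tag{10}$$

The machine can be in level $j$ at time $t$ only if $U_j>t$. Thus
$$r_t(\theta)\le4^{-J}\,\mathbb EW_J^2+\sum_j4^{-j}\,\mathbb E\big[W_j^2\mathbf 1\{U_j>t\}\big]\lesssim4^{-J}+\sum_j4^{-j}\Pr(U_j>t)^{1/2},$$
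where the last step uses (9) and Cauchy–Schwarz. Markov's inequality for $U_j^4$ now gives (3). ∎

**Proof of Lemma 8.** We use the absorbing form of the Markov chain tree theorem (Leighton and Rivest, 1986; Freidlin and Wentzell, 1998, Chapter 6, §3):

> Consider a finite chain in which an absorbing state is reachable from every state. Draw one transition out of each non-absorbing state, independently, and condition on these transitions containing no cycle, counting self-loops as cycles. Following them from a given state leads to an absorbing state. Its law is the law of absorption of the chain started at that state.

Add an absorbing copy $s^\dagger$ of each state $s$. From $s$, draw $x_s\sim Q_{s,\eta}$. Then move to $s^\dagger$ with probability $q$, and to $f(s,x_s)$ otherwise. The law of absorption from $M_0$ is $\Pi_\eta$.

Let $F_\eta$ be the joint law of one sample and one transition per state, conditioned on having no cycle. The conditioning event has probability at least $q^S$. By the tree theorem, $\Pi_\eta$ is the image of $F_\eta$ under a map that does not depend on $\eta$.

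Every state contributes exactly one sample, so the normalizing constants of the laws $Q_{s,\eta}$ factor out. Hence
$$F_\eta\propto e^{\eta Y}F_0,\qquad Y=\sum_sw_s(x_s).$$
Set $\Phi(\eta)=\mathbb E_{F_\eta}Y$. It obeys the required bound, and
$$D(F_\eta\|F_{\eta'})+D(F_{\eta'}\|F_\eta)=(\eta'-\eta)\big(\Phi(\eta')-\Phi(\eta)\big).$$
In particular, $\Phi$ is nondecreasing. By data processing and Pinsker's inequality, the left side is at least $4\,d_{\mathrm{TV}}(\Pi_\eta,\Pi_{\eta'})^2$. ∎

**Proof of Lemma 9.** Let $G_\theta$ be the set of states whose output is at distance less than $\|a-b\|/2$ from $\theta$. The sets $G_a$ and $G_b$ are disjoint, so $\Pi_\eta(G_a)+\Pi_{\eta'}(G_b)\le1.1$. By symmetry, assume $\Pi_\eta(G_a)\le0.55$. The event
$$\{\tau\in\mathcal T,\ M_\tau\notin G_a\}$$
then has probability at least $0.35$ for the surrogate with parameter $\eta$.

By (5), the chain rule and Pinsker's inequality, the laws of $(M_0,\ldots,M_{n'})$ under this surrogate and under $P_a$ are within total variation $0.1$. The event thus has probability at least $0.25$ under $P_a$. On it, the loss is at least $\|a-b\|^2/4$. ∎

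**Proof of Lemma 10.** Write $c=\hat\theta(s)$, $\Delta=\theta-c$ and $\xi=X-w(X)$. Then $Q_{s,\theta}\propto e^{-\Delta\xi}P_\theta$. The variable $\xi$ lies between $0$ and $X$, and vanishes when $|X|\le L(u)$. We have
$$\begin{aligned}
D(P_\theta\|Q_{s,\theta})&=\Delta\,\mathbb E_\theta\xi+\log\mathbb E_\theta e^{-\Delta\xi}\\
&\le\mathbb E_\theta\big[e^{-\Delta\xi}-1+\Delta\xi\big]\\
&\le\tfrac12\Delta^2\,\mathbb E_\theta\big[\xi^2(1+e^{-\Delta X})\big]\\
&\lesssim\Delta^2\max_{\theta'\in\{\theta,c\}}\mathbb E_{\theta'}\big[X^2\mathbf 1\{|X|>L(u)\}\big],
\end{aligned}$$
where the three inequalities use $\log z\le z-1$, Taylor's theorem, and $e^{-\Delta x}P_\theta(dx)=e^{\psi(c)-\psi(\theta)}P_c(dx)$, in that order.

Fourth moments are uniformly bounded on $[0,1]$. By Cauchy–Schwarz and Lemma 12, the last expectation is $O(u^{-\beta/2})$. Take $\gamma=\beta/2$. ∎

## References

- T. Berg, O. Ordentlich and O. Shayevitz. Deterministic finite-memory bias estimation. *COLT*, 2021. arXiv:2206.09390.
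- T. Berg, O. Ordentlich and O. Shayevitz. Statistical inference with limited memory: a survey. 2024. arXiv:2312.15225.
- M. Braverman, S. Garg and O. Zamir. Tight space complexity of the coin problem. *FOCS*, 2021.
- T. Cover, M. Freedman and M. Hellman. Optimal finite memory learning algorithms for the finite sample problem. *Information and Control*, 1976.
- I. Diakonikolas, T. Gouleakis, D. Kane and S. Rao. Communication and memory efficient testing of discrete distributions. *COLT*, 2019.
- R. Flower and M. Hellman. Hypothesis testing with finite memory in finite time. *IEEE Trans. Inform. Theory*, 1972.
- M. Freidlin and A. Wentzell. *Random Perturbations of Dynamical Systems*, 2nd ed. Springer, 1998.
- R. Gill and B. Levit. Applications of the van Trees inequality: a Bayesian Cramér–Rao bound. *Bernoulli*, 1995.
- M. Hellman. Finite-memory algorithms for estimating the mean of a Gaussian distribution. *IEEE Trans. Inform. Theory*, 1974.
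- M. Hellman and T. Cover. Learning with finite memory. *Ann. Math. Statist.*, 1970.
- A. Jain and H. Tyagi. Effective memory shrinkage in estimation. *ISIT*, 2018.
- R. Karp and R. Kleinberg. Noisy binary search and its applications. *SODA*, 2007.
- F. T. Leighton and R. Rivest. Estimating a probability using finite memory. *IEEE Trans. Inform. Theory*, 1986.
- E. Meron and M. Feder. Finite-memory universal prediction of individual sequences. *IEEE Trans. Inform. Theory*, 2004.
- R. Roberts and J. Tooley. Estimation with finite memory. *IEEE Trans. Inform. Theory*, 1970.
- F. Samaniego. Estimating a binomial parameter with finite memory. *IEEE Trans. Inform. Theory*, 1973.
- Z. Wu, Z. Wang and M. Deng. The cost of working memory in streaming mean estimation. 2026. arXiv:2610.39540.

## Appendix A. Proof of Corollary 4

(i) The upper bound is Theorem 3 with $d=1$. Coins with bias in $[1/2,e/(1+e)]$ form the family (1) with $P_0=\mathsf{Bern}(1/2)$ and $L\equiv1$. Clipping an estimate of the bias to this interval and taking its log-odds gives an estimate of the natural parameter. This increases the error by at most a constant factor, so Theorem 2 gives the lower bound.

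(ii) Here $L(u)=\Theta(\sqrt{\log u})$ for $u\ge2$. If $R^*(S,n)\le\delta$, the van Trees bound forces $n\gtrsim1/\delta$, and in particular $n\ge2$. Theorem 2 then forces $\log n\gtrsim1/(S\delta)^2$.

Conversely, fix a large constant $C'$, and take $n=\lfloor(C/\delta)e^{C/(S\delta)^2}\rfloor$ with $C$ much larger than $C'$. The terms $1/n$ and $1/S^2$ in Theorem 2 are small multiples of $\delta$. If $S>C'/\delta$, so is the middle term. If $S\le C'/\delta$, then $\log(n/S)\ge C/(S\delta)^2$, and the middle term is $O(\delta/\sqrt C)$. In both cases $R^*(S,n)\le\delta$. ∎
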